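# Higher differentials in the Quillen spectral sequence: formulas and exact orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov computed the second differential of the Quillen spectral sequence with target a Chow group. We prove a formula for higher differentials, for possibly singular varieties over any field and at every prime, including the characteristic. We also determine the exact universal order of every differential arriving at the Chow diagonal. For $d_2,d_3,d_4,\dots$ these orders are $2,12,2,240,2,504,2,480,\dots$. Finally, we express Belousov's differential as half the divisor of an explicit discriminant.

## 1. Introduction

Let $k$ be any field. A *variety* is an equidimensional quasi-projective $k$-scheme $X$. Let $\mathcal M^p$ be the category of coherent sheaves on $X$ supported in codimension $\ge p$. This filtration gives the Quillen spectral sequence
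$$E_1^{p,-p-j}=\bigoplus_{x\in X^{(p)}}K_j(k(x))\Rightarrow G_j(X),\qquad d_r:E_r^{p,-p-j}\to E_r^{p+r,-p-r-j+1}.$$
We have $E_2^{p,-p}=CH^p(X)$, and the differentials with $j=1$ account for the kernel of $CH^*(X)\to\operatorname{gr}^*G_0(X)$.

### Previous results

**The second differential.** A class $\alpha\in E_2^{p,-p-1}$ is given by rational functions $\varphi_i=f_i/g_i$ on integral subvarieties $W_i$ of codimension $p$, with $\sum\operatorname{div}\varphi_i=0$. Here $f_i,g_i$ are sections of a line bundle. Belousov [Be] proved
$$d_2\alpha=\sum_i\big(c_1^{p+1}(\operatorname{Coker}f_i)-c_1^{p+1}(\operatorname{Coker}g_i)\big),$$
where $c_1^{p+1}:K_0(\mathcal M^{p+1})\to CH^{p+2}(X)$ is his generalized first Chern class. This is the case $r=2$, $j=1$.

**The first differential at a prime.** In the motivic spectral sequence, Yagunov [Ya] expressed the first $\ell$-local differential through Steenrod operations for odd $\ell$. Röndigs and Østvær [RØ] identified the first differential with mod $2$ coefficients in characteristic $\ne2$. In topology, Buchstaber [Bu] related the higher Atiyah–Hirzebruch differentials to Steenrod powers.

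**Orders.** Write $\nu_\ell$ for the $\ell$-adic valuation. Define $N_n$ by
$$\nu_\ell(N_n)=\begin{cases}0&\text{if }\ell-1\nmid n,\\ 2+\nu_2(n)&\text{if }\ell=2\text{ and }n\text{ is even},\\ 1+\nu_\ell(n)&\text{otherwise.}\end{cases}$$
Merkurjev [Me] and Haution–Merkurjev [HM] bounded the differentials with $j=1$ using Adams operations. Compatibility with the $a$-th operation shows that $a^{r-1}-1$ kills $d_r$ after inverting $a$. Hence
$$N_{r-1}\,d_r=0.\tag{1}$$
Some nonzero differentials are exhibited in [KM, HM]. I know of no earlier determination of the optimal bound.

### New results

Embed $X$ as a closed subscheme of codimension $c$ in a smooth variety $A$. Higher Chow groups are motivic cohomology groups with supports:
$$CH^{p+j}(X,j)=H_X^{2(p+c)+j}(A,\mathbb Z(p+c+j)).$$
There is an edge map $\varepsilon:CH^{p+j}(X,j)\to E_2^{p,-p-j}$, which is **surjective for $j\le2$** (Lemma 1).

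For a prime $\ell$, a bar denotes reduction mod $\ell$ and $\delta$ denotes the integral Bockstein. Let $P^m$ be the reduced power on $H^{**}_X(A,\mathbb F_\ell)$, with $P^m=Sq^{2m}$ for $\ell=2$. These operations are due to Voevodsky [Vo] for $\ell\neq\operatorname{char}k$. For $\ell=\operatorname{char}k$ we use those of Annala–Elmanto [AE].

**Theorem A.** *Let $\ell$ be any prime, $m\geq1$ and $r=m(\ell-1)+1$. Localize the spectral sequence at $\ell$. For every $j\ge1$ and $a\in CH^{p+j}(X,j)$, the class $\ell^{m-1}\varepsilon(a)$ survives to $E_r$, and*
$$d_r\big(\ell^{m-1}\varepsilon(a)\big)=\pm\,\varepsilon(\delta P^m\bar a).$$
*The sign depends only on conventions.*

The proof gives the same formula in every bidegree of the motivic spectral sequence. This is the algebraic counterpart of Buchstaber's formula. The case $m=1$, $\ell\ne\operatorname{char}k$ is essentially contained in [Ya, RØ]. For $m>1$ the theorem computes $d_r$ on the indicated multiples, which need not exhaust $E_r$. Part (a) below shows that no smaller multiple survives in general.

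**Theorem B.** *Let $k$ be any field.*

*(a) For every $\ell$ and $m$ there are a smooth variety and a class $\alpha\in E_2^{p,-p-1}$ such that $d_{m(\ell-1)+1}(\ell^{m-1}\alpha)\neq0$ after localizing at $\ell$.*

*(b) Let $r\ge 2$. The least positive integer that kills $d_r:E_r^{p,-p-1}\to E_r^{p+r,-p-r}$ for all $k$-varieties and all $p$ is*
$$N_{r-1}\quad\text{if }r\ne3,\qquad\qquad 12=N_2/2\quad\text{if }r=3.$$
*An element $d_r\alpha$ of exactly this order exists on an open subset of some $\mathbb A^s\times\mathbb P^M$.*

The last result computes Belousov's differential using only arithmetic in function fields. For an integral variety $V$, let $\omega(V)$ be the generic stalk of its dualizing sheaf. For perfect $k$ this is the line of rational top-degree forms.

Let $Z$ be a prime divisor of an integral variety $W$. Fix nonzero elements $\eta_Z\in\omega(Z)$ and $\omega\in\omega(W)$. Consider the prime divisors $D$ of the normalization of $W$ that lie over $Z$ and along which $\omega$ has odd order. For each of them write $\omega=h^2\omega'$, where $\omega'$ has a simple pole along $D$. Then
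$$(x,y)\longmapsto \operatorname{Tr}_{D/Z}(xy\operatorname{Res}_D\omega')/\eta_Z$$
is a nondegenerate $k(Z)$-bilinear form on $k(D)$, where $\operatorname{Tr}$ is the Grothendieck trace. Let $\operatorname{disc}_Z(\omega)\in k(Z)^*$ be the product of the Gram determinants of these forms, in any bases. An empty product is $1$.

**Theorem C.** *Let $\alpha=\{(W_i,\varphi_i)\}\in E_2^{p,-p-1}$. Choose any nonzero $\omega_i\in\omega(W_i)$. For integral $Z\subset X$ of codimension $p+1$ put*
$$u_Z=\prod_{i:\,W_i\supset Z}\operatorname{disc}_Z(\omega_i)\operatorname{disc}_Z(\varphi_i\omega_i).$$
*Then all coefficients of the cycle $\sum_Z\operatorname{div}u_Z$ are even, and*
$$d_2\alpha=\Big[\tfrac12\sum_Z\operatorname{div}u_Z\Big]\in CH^{p+2}(X).$$

Theorem C includes characteristic $2$, and its proof does not use quasi-projectivity.

## 2. Preliminaries

### 2.1. Connective K-theory

Put $CK^q(X)=\operatorname{im}(K_0(\mathcal M^q)\to K_0(\mathcal M^{q-1}))$, and let $b:CK^{q+1}\to CK^q$ be the natural map. The derived exact couple contains the exact sequence
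$$E_2^{p,-p-1}\xrightarrow{\partial}CK^{p+2}\xrightarrow{b}CK^{p+1}\to CH^{p+1}\to0.$$
Thus $\alpha$ survives to $E_r$ if and only if $\partial\alpha=b^{r-2}z$ for some $z\in CK^{p+r}$. In that case
$$d_r\alpha=[z],\qquad\text{and}\qquad d_r\alpha=0\iff\partial\alpha\in b^{r-1}CK^{p+r+1}.\tag{2}$$

The theory $CK$ has proper push-forwards, homotopy invariance, the projective bundle formula and a right exact localization sequence [Ca]. We have $CK^*(k)=\mathbb Z[b]$ and $b\,c_1(L)=1-[L^{-1}]$, and the formal group law is multiplicative.

One example will be used twice. Fix a prime $\ell$ and a large integer $M$. Let $B=(\mathbb A^M\smallsetminus0)/\mu_\ell$, the complement of the zero section of $\mathcal O(-\ell)$ over $\mathbb P^{M-1}$. Put $x=c_1(\mathcal O(1))$ and
$$\Phi(t)=\frac{1-(1-t)^\ell}{t}=\ell\,\Psi(t)+(-t)^{\ell-1},\qquad \Psi\in\mathbb Z[t],\quad\Psi(0)=1.$$
Localization gives
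$$CK^*(B)=\mathbb Z[b,x]/(x^M,\;x\Phi(bx)).\tag{3}$$
Let $\zeta\in\mathbb C$ be a primitive $\ell$-th root of unity. For $1\le i\le M$, the rule $x^ig(bx)\mapsto g(1-\zeta)$ gives
$$CK^i(B)\cong\mathbb Z[\zeta]/(1-\zeta)^{M-i}.\tag{4}$$
Under (4), the map $b:CK^{i+1}(B)\to CK^i(B)$ is multiplication by $1-\zeta$. It is therefore injective for $i\ge1$.

### 2.2. Comparison with the slice tower

We work in the stable motivic $\infty$-category over the prime field $k_0$, and evaluate spectra on smooth $k$-schemes by continuity. Put $F_w=f_wKGL$ and $kgl=F_0$. We use the following facts from [Le].

* $F_w=\Sigma^{2w,w}kgl$, the maps $F_{w+1}\to F_w$ are multiplication by the Bott element $b$, and $F_w/F_{w+1}=\Sigma^{2w,w}H\mathbb Z$.
* For a field $L$, the spectrum $F_w(L)$ is $w$-connective, meaning that $\pi_i=0$ for $i<w$. It equals $K(L)$ for $w\le0$.
* The map $\pi_wF_w(L)=K_w^M(L)\to K_w(L)$ is bijective for $w\le2$.

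For a motivic spectrum $E$, let $E^{[q]}$ be the colimit of its section spectra on $A$ with supports in $Z$. Here $Z$ runs over the closed subsets of $X$ of codimension $\ge q$ in $A$. By dévissage, $KGL^{[q]}=K(\mathcal M^{q-c})$. By homotopy purity,
$$F_w^{[q]}/F_w^{[q+1]}\simeq\bigoplus_{x\in X^{(q-c)}}F_{w-q}(k(x)),\quad\text{which is }(w-q)\text{-connective}.\tag{5}$$

As $q$ varies, the groups $\pi_{w-q}$ of (5) form the edge row of the coniveau spectral sequences of both $F_w$ and $F_w/F_{w+1}$. This row maps to a row of Quillen's $E_1$-page. For $q=p+c$ and $w=q+j$, we obtain the edge map
$$\varepsilon:CH^{p+j}(X,j)=\pi_j(F_w/F_{w+1})^{[0]}\to E_2^{p,-p-j}.$$

**Lemma 1.**

*(a) The map $\varepsilon$ is surjective for $j\le2$.*

*(b) Let $\tilde a\in\pi_j(F_w/F_{w+n})^{[0]}$ have image $a$ in $\pi_j(F_w/F_{w+1})^{[0]}$ and boundary $a'$ in $\pi_{j-1}(F_{w+n}/F_{w+n+1})^{[0]}$. Then $\varepsilon(a)$ survives to $E_{n+1}$, and $d_{n+1}\varepsilon(a)=\varepsilon(a')$. The same holds after localizing at $\ell$.*

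*(c) $kgl_X^{2q,q}(A)=CK^{q-c}(X)$, compatibly with $b$.*

*Proof.* (a) For $j\le2$, the edge row has the same cycles in codimension $q$ as Quillen's row. In the coniveau spectral sequence of $F_w/F_{w+1}$, the higher differentials on these cycles land in subquotients of sums of groups $H^{j+1-2s}(k(x),\mathbb Z(j-s))$ with $s\ge2$. These groups vanish.

(b) By (5), points of codimension $<q$ contribute only in degrees $>j$. So $\tilde a$ lifts to $\pi_j(F_w^{[q]}/F_{w+n}^{[q]})$. Also by (5), $F_{w+n}^{[q]}/F_{w+n}^{[q+n+1]}$ is $j$-connective. So $\tilde a$ lifts further to
$$\hat a\in\pi_j\big(F_w^{[q]}/F_{w+n}^{[q+n+1]}\big).$$
The image of $\hat a$ in $K_j(\mathcal M^p/\mathcal M^{p+n+1})$ has leading term representing $\varepsilon(a)$. Its boundary is the image of $\partial\hat a\in\pi_{j-1}F_{w+n}^{[q+n+1]}$. Since $\partial\hat a$ lifts $a'$, its leading term represents $\varepsilon(a')$. This is the assertion.

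(c) By (5), $F_q^{[q]}\simeq KGL^{[q]}$, and $\pi_0F_q^{[0]}=\pi_0F_q^{[q-1]}$ is the cokernel of $\bigoplus_{x\in X^{(q-c-1)}}k(x)^*\to K_0(\mathcal M^{q-c})$. This cokernel is $CK^{q-c}(X)$. ∎

## 3. Proof of Theorem A

Write $H=H\mathbb Z_{(\ell)}$, and let $\iota:H\mathbb Z\to H$ be the localization map. Let $\beta$ be the reduction of $\delta$.

**Proposition 2.** *Let $n=m(\ell-1)$. There is a map $s:H\mathbb Z\to(F_0/F_n)_{(\ell)}$ whose projection to $H$ is $\ell^{m-1}\iota$, and whose composite with the connecting map to $\Sigma^{2n+1,n}H$ is $\pm\delta P^m\bar\iota$.*

Theorem A follows by applying Lemma 1(b) to $\tilde a=(\Sigma^{2w,w}s)(a)$.

In Steps 1–4 assume $\ell\ne\operatorname{char}k_0$. Then the algebra $\mathcal A$ of endomorphisms of $H\mathbb F_\ell$ is free over $H^{**}=H^{**}(k_0,\mathbb F_\ell)$ on the admissible monomials, and the motivic Adem relations hold [HKØ].

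We also use that $H\mathbb Q$ is an idempotent ring spectrum [CD, §§14, 16]. Consequently, for every $H\mathbb Z$-module $E$,
$$\operatorname{map}(H\mathbb Q,E)\simeq\operatorname{map}(\mathbf 1_{\mathbb Q},E).\tag{6}$$

**Step 1. For $n\ge1$, reduction mod $\ell$ is injective on $G=[H\mathbb Z,\Sigma^{2n+1,n}H]$.**

The module $H\mathbb F_\ell^{**}(H\mathbb Z)=\mathcal A/\mathcal A\beta$ is free on the admissible monomials not ending in $\beta$. Apart from $1$, these occur in pairs $\theta,\beta\theta$. Each pair spans an acyclic subcomplex for left multiplication by $\beta$. So the $\beta$-homology is that of $H^{**}$, and it vanishes in bidegree $(2n+1,n)$.

For $g\in G$ we can therefore write $\bar g=\beta y$, so that $g-\delta y\in\ell G$. Since $\ell\delta y=0$, we get $\ell G=\ell^2G$. Hence each element of $\ell G$ lifts to $\lim(G\xleftarrow{\ell}G\xleftarrow{\ell}\cdots)$.

By the Milnor sequence, this limit is a quotient of $[H\mathbb Q,\Sigma^{2n+1,n}H]$. That group vanishes by (6), because a field has no motivic cohomology of weight $n$ in degrees $2n$ and $2n+1$. Thus $\ell G$, the kernel of reduction, is zero.

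**Step 2. Trading a factor $\ell$ for a factor $b^{\ell-1}$.**

Let $ML$ be the Adams summand [NSØ, §5]. It contains the unit, is periodic under $v=b^{\ell-1}$, and satisfies $KGL_{(\ell)}=\bigoplus_{i=0}^{\ell-2}\Sigma^{2i,i}ML$. The zero slice $H$ of $KGL_{(\ell)}$ is indecomposable. So $s_0ML=H$, and $s_iML=0$ when $\ell-1\nmid i$.

Put $ml=f_0ML$ and $C=\Sigma^{2\ell-2,\ell-1}ml$. We obtain a cofiber sequence
$$C\xrightarrow{v}ml\xrightarrow{\pi}H\xrightarrow{\partial_v}\Sigma C.$$

Let $R$ be the pullback of $ml\xrightarrow{\ell}ml\xleftarrow{v}C$. The map $(v,\ell):C\to R$ has cofiber $\Sigma^{-1}H\mathbb F_\ell$. On cofibers, the two projections from $R$ induce maps
$$\Sigma^{-1}H\mathbb F_\ell\to H,\qquad \Sigma^{-1}H\mathbb F_\ell\to C/\ell.$$
The first is $\delta$. The second is, up to sign, the reduction of $\partial_v$. Composing the second with $\pi$ defines an operation $\kappa\in\mathcal A^{2\ell-1,\ell-1}$.

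We have $R=ml\times_H\Sigma^{-1}H\mathbb F_\ell$. This gives the following rule in the cohomology of any motivic spectrum:
$$\text{if }\pi z=\delta y,\text{ then there is }z'\text{ with }vz'=\ell z\text{ and }\overline{\pi z'}=\kappa y.\tag{7}$$

**Step 3. $\kappa=\beta P^1-P^1\beta$.**

For degree reasons, $\kappa=\lambda P^1\beta+\mu\beta P^1$ with $\lambda,\mu\in\mathbb F_\ell$. Take the variety $B$ of §2.1 with $M>\ell+1$, and take $u\in H^{1,1}(B,\mathbb F_\ell)$ with $\delta u=x$.

Let $y=ux^{i-1}$ with $i\in\{1,2\}$. Since $P^1u=0$ and $P^1x=x^\ell$, the Cartan formula gives
$$\kappa y=(i\lambda+(i-1)\mu)\,x^{i+\ell-1}.$$

The class $\delta y=x^i$ lifts to $kgl$, hence to a class $z$ in the summand $ml$. In the ring (3) localized at $\ell$, we have $z=x^ig(bx)$ with $g(0)\equiv1\pmod\ell$. The relation $x\Phi(bx)=0$ gives
$$\ell z=v\cdot(-1)^\ell x^{i+\ell-1}g(bx)/\Psi(bx).$$
Multiplication by $b$ is injective in these degrees, so this determines the class $z'$ in (7). Hence $\kappa y=-x^{i+\ell-1}$. Taking $i=1,2$ gives $\lambda=-1$ and $\mu=1$.

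**Step 4. Induction on $m$.**

Modulo the left ideal $\mathcal A\beta$, the Adem relations give
$$P^1P^i\equiv(i+1)P^{i+1},\qquad P^1\beta P^i\equiv i\,\beta P^{i+1}.$$
This includes $\ell=2$, where the terms involving $\tau$ and $\rho$ end in $Sq^1$. Since $\beta\bar\iota=0$, Step 3 yields
$$\kappa P^i\bar\iota=\beta P^{i+1}\bar\iota\qquad(i\ge0).\tag{8}$$

We construct classes $z_i\in ml^{**}(H\mathbb Z)$, for $i\ge1$, such that
$$z_1=\pm\partial_v\iota,\qquad \pi z_i=\delta P^i\bar\iota,\qquad vz_{i+1}=\ell z_i.$$
Choose the sign of $z_1$ so that $\overline{\pi z_1}=\kappa\bar\iota$. Then (8) and Step 1 give $\pi z_1=\delta P^1\bar\iota$.

Given $z_i$, apply (7) with $y=P^i\bar\iota$ to obtain $z_{i+1}$. By (8), $\pi z_{i+1}$ and $\delta P^{i+1}\bar\iota$ have the same reduction. By Step 1 they are equal.

It follows that $\partial_v(\ell^{m-1}\iota)=\pm v^{m-1}z_m$. The spectrum $ml/v^m$ is the pullback of
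$$H\xrightarrow{\partial_v}\Sigma C\xleftarrow{v^{m-1}}\Sigma^{2n+1,n}ml.$$
So $\ell^{m-1}\iota$ lifts to a map $H\mathbb Z\to ml/v^m$ with boundary $\pm z_m$. Composing with $ml/v^m\to(F_0/F_n)_{(\ell)}$ gives $s$.

**Step 5. The case $k_0=\mathbb F_\ell$.**

Let $\mathcal O=\mathbb Z_\ell[\ell^{1/\ell^\infty}]$, with fraction field $K$ and generic point $\gamma:\operatorname{Spec}K\to\operatorname{Spec}\mathcal O$. We use two results.

* The spectra $kgl$ and $H\mathbb Z=kgl/b$ over fields are pulled back from $\operatorname{Spec}\mathbb Z$, where the same identity holds [Ba, Theorem 1.1 and Lemma 2.1].
* The map $H\mathbb F_{\ell,\mathcal O}\to\gamma_*H\mathbb F_{\ell,K}$ is an equivalence. The operation $P^m$ over $\mathbb F_\ell$ is obtained by extending $P^m$ from $K$ to $\mathcal O$ and restricting to the closed point [AE].

Let $E$ be a finite extension of shifts and twists of $H$ over $\mathcal O$. Then $E/\ell\simeq\gamma_*\gamma^*E/\ell$. So the $\ell$-completions of $\operatorname{map}(H\mathbb Z,E)$ over $\mathcal O$ and over $K$ agree. This gives a specialization map, natural in $E$:
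$$\operatorname{map}_{\mathbb Q}(H\mathbb Z,E)\to\operatorname{map}_{\mathbb F_\ell}(H\mathbb Z,E)^\wedge_\ell ,$$
for those $E$ that are defined over $\mathbb Z$. It preserves $\iota$ and $\delta P^m\bar\iota$. Specializing the map $s$ over $\mathbb Q$ proves the proposition over $\mathbb F_\ell$ in the completed mapping spectra.

It remains to remove the completion. For $i>0$, all groups $H^*(\mathbb F_\ell,\mathbb Z_{(\ell)}(i))$ vanish, by the theorems of Quillen and Geisser–Levine. By (6), $\operatorname{map}(H\mathbb Q,\Sigma^{2i,i}H)=0$. This says that $\operatorname{map}(H\mathbb Z,\Sigma^{2i,i}H)$ is already $\ell$-complete.

Hence the fiber of
$$\operatorname{map}(H\mathbb Z,(F_0/F_n)_{(\ell)})\to\operatorname{map}(H\mathbb Z,H)$$
is complete. The specialized class lies over $\ell^{m-1}\iota$, so it comes from an actual map $s$ lying over $\ell^{m-1}\iota$. The boundary of $s$ lies in a complete mapping spectrum, so it equals $\pm\delta P^m\bar\iota$. ∎

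## 4. Proof of Theorem B

### 4.1. Part (a)

Put $n=m(\ell-1)$, and take $B$ as in §2.1 with $M>n$. The monomials of degree $\ell$ embed $B$ as a closed subvariety of a punctured affine space $U$.

Let $D$ be the deformation of $U$ to the normal bundle $V$ of $B$. Thus $D$ is smooth and maps to $U$, and $i:V\to D$ is a principal divisor with complement $U\times\mathbb G_m$. In particular $i_*1=0$ in $CK^1(D)$. We claim that
$$i_*:CK^{q-1}(B)=CK^{q-1}(V)\to CK^q(D)\quad\text{is bijective for }q\ge2.\tag{9}$$
It is surjective because $CK^q(U\times\mathbb G_m)=0$. By Lemma 1(c), its kernel is the image under the boundary map of
$$kgl^{2q-1,q}(U\times\mathbb G_m)=kgl^{2q-1,q}(U)\oplus CK^{q-1}(U).$$
The first summand extends to $D$ and the second is zero. This proves (9).

Let $f:\tilde V=V\times_B(\mathbb A^M\smallsetminus0)\to V$. This map is finite and flat, and
$$f_*1=\sum_{e=0}^{\ell-1}[\mathcal O(-e)]=\Phi(bx).$$
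Also $CK^1(\tilde V)=0$. The two projections embed $\tilde V$ in $D\times\mathbb P^M$ as a closed subvariety of codimension $M+1$ that misses the hyperplane at infinity. Its class is therefore killed by the hyperplane class. By the projective bundle formula,
$$[\tilde V]=i_*\Phi(bx)\times[\mathrm{pt}].$$

Put $X=(D\times\mathbb P^M)\smallsetminus\tilde V$. Let $\xi_0\in CK^1(B)$ be the polynomial $(\Phi(bx)-\ell)/b$. Let $\xi\in CK^{M+2}(X)$ be the restriction of $i_*\xi_0\times[\mathrm{pt}]$. Since $i_*1=0$, we have $b\xi=[\tilde V]|_X=0$. Thus $\xi=\partial\alpha$ for some $\alpha\in E_2^{M,-M-1}$.

Localize at $\ell$ and suppose $d_{n+1}(\ell^{m-1}\alpha)=0$. By (2), $\ell^{m-1}\xi$ is divisible by $b^n$. Restriction from $D\times\mathbb P^M$ to $X$ is surjective in all degrees. It is injective in degree $M+2$, because $CK^1(\tilde V)=0$. Pushing forward to $D$ and using (9), we get
$$\ell^{m-1}\xi_0\in b^nCK^{n+1}(B).$$
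But under (4), $\ell^{m-1}\xi_0$ corresponds to $-\ell^m/(1-\zeta)$. This element has $(1-\zeta)$-adic valuation $n-1$. Since $M-1\ge n$, this is a contradiction. ∎

### 4.2. Part (b)

The upper bound is (1) when $r\ne3$. For $r=3$, apply Theorem A with $\ell=m=2$ and Lemma 1(a). They show that, $2$-locally, $2d_3\alpha$ is the image of a Bockstein, so $4d_3\alpha=0$. Together with (1) this gives $12d_3=0$.

For the lower bound put $n=r-1$. We use Euler characteristics of sheaves of bounded dimension, an invariant studied by Esnault–Levine–Wittenberg [ELW] and Kollár [Ko]. For positive integers $e_1,\dots,e_c$, put
$$\rho(t)=\prod_{i=1}^c\frac{1-(1-t)^{e_i}}{t}=\sum_i\rho_it^i,\qquad g=\gcd(\rho_0,\dots,\rho_{n-1}).$$

**Lemma 3.** *On some open subset $X$ of some $\mathbb A^s\times\mathbb P^M$ there is a class $\alpha\in E_{n+1}^{p,-p-1}$ such that the order of $d_{n+1}\alpha$ is divisible by $g/\gcd(g,\rho_n)$.*

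*Proof.* Let $S$ be the affine space of $c$-tuples of forms of degrees $e_1,\dots,e_c$ on $P=\mathbb P^{n+c}$. Let $Y\subset S\times P$ be their universal zero locus. It is a vector bundle over $P$. So the classes of rank zero in $K_0(Y)$ are spanned by the positive powers of $t=1-[\mathcal O(-1)]$.

Write $\chi$ for push-forward to $K_0(S)=\mathbb Z$. By the Koszul resolution, $[\mathcal O_Y]=t^c\rho(t)$ on $S\times P$. Also $\chi(P,t^i)=1$ for $0\le i\le n+c$. Hence
$$\chi(Y,t^i)=\rho_0+\dots+\rho_{n-i}.$$
Therefore $\chi(\mathcal O_Y)\equiv\rho_n\pmod g$, and $g$ divides $\chi$ of every class of rank zero on $Y$.

For $M$ large and $1\le a\le n+1$, let $Y_a\subset S\times\mathbb P^M$ be the copy of $Y$ given by the $a$-th Veronese embedding of $P$. It has codimension $M-n$. Put
$$X=(S\times\mathbb P^M)\smallsetminus\bigcup_aY_a.$$

The polynomial $h(y)=\chi(\mathcal O_Y(y))$ has degree $n$, and $Y_a$ has Hilbert polynomial $h(ay)$. The $(n+1)$-st finite difference in $a$ vanishes, so
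$$\sum_{a=1}^{n+1}(-1)^{a-1}\binom{n+1}{a}h(ay)=h(0).$$
Each group $CK^q(S\times\mathbb P^M)$ embeds in $K_0(\mathbb P^M)$, where Hilbert polynomials determine classes. Put $z=\chi(\mathcal O_Y)[S\times\mathrm{pt}]\in CK^M(S\times\mathbb P^M)$. Then
$$b^nz=\sum_{a=1}^{n+1}(-1)^{a-1}\binom{n+1}{a}[Y_a].$$
So $b^nz|_X=0$, and $b^{n-1}z|_X=\partial\alpha$ for a class $\alpha$ that survives to $E_{n+1}$.

Suppose $e\cdot d_{n+1}\alpha=0$. Since $CK^{M+1}(X)=0$, (2) gives $eb^{n-1}z|_X=0$. By localization, $eb^{n-1}z$ is a combination of classes of integral subvarieties of $\bigcup Y_a$ of dimension less than $\dim Y$. Each such subvariety lies in some $Y_a$, and its structure sheaf has rank zero there. Applying $\chi$ gives $g\mid e\rho_n$. ∎

It remains to choose the degrees. The $\ell$-part of $g/\gcd(g,\rho_n)$ depends only on the ideals $(\rho_0,\dots,\rho_{n-1})$ and $(\rho_0,\dots,\rho_n)$ of $\mathbb Z_{(\ell)}$. These ideals do not change when $\rho$ is multiplied by a unit of $\mathbb Z_{(\ell)}[[t]]$, such as the factor belonging to a degree prime to $\ell$.

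So we may treat each prime $\ell$ with $\ell-1\mid n$ separately, using degrees that are powers of $\ell$, and then concatenate the lists of degrees.

**Case 1: $\ell$ is odd, or $n$ is odd, or $n=2$.** Take $m=n/(\ell-1)$ degrees equal to $\ell$. From $\Phi\equiv t^{\ell-1}\pmod\ell$ we get
$$\rho=\Phi^m\equiv t^n\pmod{\ell^{1+\nu_\ell(n)}}.$$
Thus $\ell^{1+\nu_\ell(n)}$ divides $g/\gcd(g,\rho_n)$, as required.

**Case 2: $\ell=2$ and $n\ge4$ is even.** Write $\nu=\nu_2$, and put
$$T=2^{1+\nu(n-2)},\qquad a=n+T-4.$$
Take $a-1$ quadrics and one quartic. Then $\rho=(2-t)^a(2-2t+t^2)$, so
$$\rho_i=(-1)^i2^{a+1-i}\left[\binom ai+2\binom{a+1}{i-1}\right].$$
It suffices to show that $\nu(\rho_{n-i}/\rho_n)\ge\nu(n)+2$ for $1\le i\le n$.

Putting the two binomial coefficients over a common denominator gives
$$\frac{\rho_{n-i}}{\rho_n}=(-2)^i\,\frac{n(n-1)\cdots(n-i+1)}{(T-1)T\cdots(T+i-2)}\cdot\frac{Q_i}{Q_0},\tag{10}$$
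where
$$Q_i=(T+i-3)(T+i-2)+2(n+T-3)(n-i).$$
Every $Q_i$ is even. Since $4\mid T$ and $n$ is even, $\nu(Q_0)=1$ and $4\mid Q_1$. Both summands of $Q_2$ are odd multiples of $T$, so $2T\mid Q_2$. These facts give the required bound for $i=1,2$.

Now let $i=h+2$ with $h\ge1$. In the first fraction on the right of (10), the numerator has valuation at least $\nu(n)+\nu(T)-1+\nu((h-1)!)$. The denominator has valuation $\nu(T)+\nu(h!)+\nu\binom{T+h}{h}$. Hence
$$\nu(\rho_{n-i}/\rho_n)\ge\nu(n)+h+1-\nu(h)-\nu\binom{T+h}{h}.$$
We must therefore check that $\nu(h)+\nu\binom{T+h}{h}\le h-1$.

By Kummer's theorem, the second term counts the carries when $h$ and $T$ are added in base $2$. If $h<T$ there are none, and $\nu(h)\le h-1$. If $h\ge T\geq4$, the number of carries is at most the number of ones in $h$, because $T$ is a power of $2$. The sum is then at most the number of binary digits of $h$, which is at most $h-1$.

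Lemma 3 now produces an element whose order is divisible by the upper bound, and hence equal to it. ∎

For example, when $n=4$, three quadrics and a quartic give $\rho=32-96t+128t^2-96t^3+42t^4-\cdots$. This yields a differential $d_5\alpha$ of order divisible by $16$.

## 5. Proof of Theorem C

The discriminant is suggested by the relation between second residues of bilinear forms and $Sq^2$ [To, AF], and by Haution's use of duality [Ha]. The proof below is a direct computation.

Put $d=\dim X-p-1$. We compute $\partial\alpha$ in $K_0(\mathcal M^{p+1})$ modulo the image of $K_0(\mathcal M^{p+3})$, and write $\equiv$ for this congruence. A $(d-1)$-cycle defines a class in this quotient through structure sheaves. By (2), if $\partial\alpha\equiv z$ for such a cycle $z$, then $d_2\alpha=[z]$.

**Reduction to normal crossings.** We may delete closed subsets of codimension $\ge p+3$ from $X$. After doing so, each triple $(W,\varphi,\omega)=(W_i,\varphi_i,\omega_i)$ has a proper birational regular model $\pi:W'\to W$ on which
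$$\operatorname{div}\varphi=\sum_ja_jD_j,\qquad\operatorname{div}\omega=\sum_jc_jD_j,$$
with $\bigcup D_j$ a strict normal crossing divisor.

Indeed, the normalization of $W$ has this property at all but finitely many points of codimension $\le2$. At those points apply resolution of excellent surfaces [Li] and embedded resolution of curves. These are sequences of normalized blow-ups, so they spread out. The image of the remaining bad locus has codimension $\ge3$ in $W$.

**Computation on $W'$.** Choose rational functions $t_j$ of order one along $D_j$. On $D_j$ define
$$S_j=(D_j-\operatorname{div}t_j)|_{D_j},\qquad \psi_j=(\varphi/t_j^{a_j})|_{D_j},\qquad \theta_j=\operatorname{Res}_{D_j}(\omega/t_j^{c_j+1}).$$
Write $D_{hj}=D_h\cap D_j$. Restriction and adjunction give equalities of cycles
$$\operatorname{div}\psi_j=a_jS_j+\sum_{h\ne j}a_hD_{hj},\qquad \operatorname{div}\theta_j=(c_j+1)S_j+\sum_{h\ne j}c_hD_{hj}.$$
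Put $Q=\sum_j\binom{a_j}2S_j+\sum_{h<j}a_ha_jD_{hj}$. The terms $c_ja_h-a_jc_h$ cancel in pairs, so
$$2Q=\sum_j\big((a_j+c_j)\operatorname{div}\psi_j-a_j\operatorname{div}\theta_j\big).\tag{11}$$

Let $x_j=[\mathcal O_{D_j}]$ in the $K_0$-ring of $W'$ with supports in $\bigcup D_j$. Multiplication by $x_j$ is the operator $1-[\mathcal O(-D_j)]$, which lowers the dimension filtration. The formula $\partial(f/g)=[\operatorname{Coker}f]-[\operatorname{Coker}g]$ of [Be, Lemma 5.2] reads
$$\partial\varphi=1-\prod_j(1-x_j)^{a_j}.$$
Expanding modulo sheaves of dimension $\le d-2$ gives
$$\partial\varphi\equiv\sum_ja_j[\mathcal O_{D_j}]-Q.\tag{12}$$

**Divisors that are not contracted.** Suppose $Z=\pi(D_j)$ has dimension $d$. Then $D_j$ maps to the normalization $\tilde Z$, with some degree $e_j$. This map is finite and flat outside codimension two on $\tilde Z$.

Choose a basis of $k(D_j)/k(Z)$. It defines a rational section of $\det\pi_*\mathcal O_{D_j}$ on $\tilde Z$. Let $C_j$ be its divisor. Let $\Delta_j$ be the Gram determinant of $\operatorname{Tr}(xy\theta_j)/\eta_Z$ in this basis. Pushing everything forward to $X$, we have
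$$\pi_*[\mathcal O_{D_j}]\equiv e_j[\mathcal O_{\tilde Z}]+C_j,\qquad 2C_j=\operatorname{div}\Delta_j-\pi_*\operatorname{div}\theta_j+e_j\operatorname{div}_{\tilde Z}\eta_Z.\tag{13}$$

The first formula is the usual description of a class by its rank and determinant. To check the second, work over a discrete valuation ring of $\tilde Z$. Finite duality says $\pi_*\omega_{D_j}=\mathcal Hom(\pi_*\mathcal O_{D_j},\omega_{\tilde Z})$. So the Gram determinant is a unit if we use an integral basis and generators of the two dualizing modules. Changing the basis multiplies it by the square of a determinant. Multiplying $\theta_j$ by $h$ multiplies it by the norm $\operatorname{Nm}(h)$. Multiplying $\eta_Z$ by $h'$ divides it by $(h')^{e_j}$. These three rules give the second formula.

**Contracted divisors.** If $\dim\pi(D_j)=d-1$, let $\Gamma$ be the generic fiber of $D_j\to\pi(D_j)$. It is a regular proper curve, and we put $C_j=\chi(\mathcal O_\Gamma)[\pi(D_j)]$. If $\dim\pi(D_j)<d-1$, put $C_j=0$. In both cases
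$$\pi_*[\mathcal O_{D_j}]\equiv C_j,\qquad 2C_j=-\pi_*\operatorname{div}\theta_j,\qquad\pi_*\operatorname{div}\psi_j=0.\tag{14}$$
In the first case, the last two equalities say that $\deg\omega_\Gamma=-2\chi(\mathcal O_\Gamma)$ and that principal divisors have degree zero.

**Summation.** Now sum over all $W_i$. Let $j$ run over the divisors on all the models, and let $Q$ denote the total cycle. The condition $\sum\operatorname{div}\varphi_i=0$ says that $\sum_{D_j\to Z}a_je_j=0$ for each $Z$ of dimension $d$. So the terms $[\mathcal O_{\tilde Z}]$ and $\operatorname{div}_{\tilde Z}\eta_Z$ in (13) cancel.

By (12)–(14), $\partial\alpha\equiv z$, where $z=\sum_ja_jC_j-\pi_*Q$. By (11), (13) and (14), the terms $\operatorname{div}\theta_j$ cancel in $2z$. This leaves an equality of cycles
$$2z=\sum_Z\operatorname{div}u'_Z,\qquad u'_Z=\prod_{D_j\to Z}\Delta_j^{a_j}\operatorname{Nm}(\psi_j)^{-a_j-c_j}.$$

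Modulo squares, $D_j$ contributes $\Delta_j^{c_j}$ to $\operatorname{disc}_Z(\omega)$ and $(\Delta_j\operatorname{Nm}\psi_j)^{a_j+c_j}$ to $\operatorname{disc}_Z(\varphi\omega)$. Hence $u_Z=u'_Zh_Z^2$ for some $h_Z\in k(Z)^*$, almost all equal to $1$. Therefore
$$\tfrac12\sum_Z\operatorname{div}u_Z=z+\sum_Z\operatorname{div}h_Z.$$
The right side is an integral cycle that represents $d_2\alpha$. ∎
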